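\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Laczkovich's problem in sub-Riemannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1991 Laczkovich asked whether every subset of $\RR^d$ of positive measure has a Lipschitz image with an interior point, and G\'asp\'ar has recently proved that it does. We show that this property characterizes the Euclidean spaces among the Carnot groups, and the Riemannian manifolds among the complete equiregular sub-Riemannian ones. In every non-abelian Carnot group, each set of finite measure contains a compact set of almost the same measure, no subset of which can be mapped onto a ball of the group by a Lipschitz map. We deduce that a complete Ahlfors regular geodesic space with unique tangents can have Laczkovich's property only if it is rectifiable.
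\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a problem of M.~Laczkovich \cite{L}.

\begin{question}[M. Laczkovich]\label{q:L}
Can every measurable subset of $\RR^d$ of positive Lebesgue measure be mapped onto a $d$-dimensional cube by a Lipschitz map?
\end{question}

The planar case was settled by D.~Preiss, and J.~Matou\v{s}ek \cite{M} proved a quantitative form of it; see also \cite{ACP}. Higher dimensions remained open until the recent work of A.~G\'asp\'ar \cite{G}.

\begin{theorem}[A. G\'asp\'ar]\label{t:G}
If $E\subseteq\RR^d$ is measurable and has positive measure, then $f(E)$ has non-empty interior for some $1$-Lipschitz map $f\colon\RR^d\to\RR^d$.
\end{theorem}

An older question in the same spirit, due to A.~N.~Kolmogorov, asks whether a planar set can be contracted onto a polygon with arbitrarily small loss of measure. R.~Balka, M.~Elekes and A.~M\'ath\'e \cite{BEM} constructed an open counterexample, while for Jordan measurable sets the answer is positive \cite{G}. Both questions ask to what extent a Lipschitz map can close up the gaps of a set. We study which geometries allow this. In a metric space of Hausdorff dimension $Q$, the symbol $\lambda$ will denote the $Q$-dimensional Hausdorff measure.

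\begin{definition}
A metric space $X$ has \emph{Laczkovich's property} if for every measurable $E\subseteq X$ with $\lambda(E)>0$ there is a Lipschitz map $f\colon E\to X$ such that $f(E)$ has non-empty interior.
\end{definition}

The first spaces to consider are the Carnot groups. They are exactly the locally compact geodesic spaces that are isometrically homogeneous and self-similar \cite{LD2}. The abelian ones are the finite-dimensional normed spaces, and the simplest other example is the Heisenberg group. Rademacher's theorem \cite{P}, its converse for measures \cite{DMMPR} and the area formula \cite{Mag} all hold in this setting. The group itself is the right target: in the non-abelian case even open sets have only null Lipschitz images in $\RR^Q$, see e.g.\ \cite{Me}.

\begin{question}\label{q:main}
Which Carnot groups have Laczkovich's property?
\end{question}

Our main result shows that only the abelian ones do.

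\begin{theorem}\label{t:1}
Let $G$ be a non-abelian Carnot group, let $E\subseteq G$ be measurable with $\lambda(E)<\infty$, and let $\gamma>0$. There is a compact set $K\subseteq E$ with $\lambda(E\setminus K)<\gamma$ such that $f(A)$ is nowhere dense for every $A\subseteq K$ and every Lipschitz map $f\colon A\to G$. The same holds for maps into any Carnot group of the same Hausdorff dimension as $G$.
\end{theorem}

Allowing subsets of $K$ requires extra work, as Lipschitz maps between Carnot groups need not extend \cite{BLP}. Since $f(K)$ equals its own boundary, the analogue of Kolmogorov's question in $G$ also has a negative answer for compact sets, for any notion of polygon whose boundary is a null set.

Theorem \ref{t:1} passes to spaces that resemble Carnot groups only infinitesimally.

\begin{definition}
A proper geodesic metric space $X$ is a \emph{regular space with Carnot tangents} if there is a $Q>0$ such that the following hold. For every bounded set there is a $C$ with $r^Q/C\le\lambda(B(x,r))\le Cr^Q$ for all $x$ in the set and all $0<r\le1$. Moreover, for almost every $x$ the spaces $(X,d/r,x)$ converge as $r\to0$, in the pointed Gromov--Hausdorff sense, to a Carnot group $G_x$.
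\end{definition}

Complete connected equiregular sub-Riemannian manifolds are examples \cite{Mi,Be}. By a theorem of E.~Le Donne \cite{LD1}, so is every complete Ahlfors regular geodesic space that has a unique tangent at almost every point.

\begin{theorem}\label{t:2}
Let $X$ be a regular space with Carnot tangents, and let $\gamma>0$. Let $E\subseteq X$ be a measurable set of finite measure such that $G_x$ is non-abelian for almost every $x\in E$. There is a compact set $K\subseteq E$ with $\lambda(E\setminus K)<\gamma$ such that every Lipschitz image in $X$ of every subset of $K$ is nowhere dense.
\end{theorem}

\begin{corollary}\label{c:1}
\leavevmode
\begin{enumerate}
\item A Carnot group has Laczkovich's property if and only if it is abelian.
\item A complete connected equiregular sub-Riemannian manifold has Laczkovich's property if and only if it is Riemannian.
\item If a complete Ahlfors $Q$-regular geodesic space with almost everywhere unique tangents has Laczkovich's property, then $Q$ is an integer and the space is $Q$-rectifiable.
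\end{enumerate}
\end{corollary}

The `if' parts are consequences of Theorem \ref{t:G}.

The closest earlier negative results concern densities that are not Jacobians. D.~Burago and B.~Kleiner \cite{BuK} and C.~McMullen \cite{Mc} found such densities for bi-Lipschitz maps of $\RR^d$. This was extended to non-injective Lipschitz maps in \cite{DKK}, and to bi-Lipschitz maps of Carnot groups in \cite{DKLL}. We borrow their idea of superposing oscillations on widely separated scales. Their obstruction, however, is already present in $\RR^d$, where Theorem \ref{t:G} holds, so a different one is needed.

Ours is the following. If a map of $\RR^d$ is $\beta$-close to the identity, its Jacobian may have correlation of order $\beta$ with any given plane wave. In a non-abelian group there are waves for which this correlation is $O(\beta^{3/2})$. From many such waves we build a martingale that ends up concentrated on a set of small measure. The gain in the exponent means that a Lipschitz map can neither collapse this set nor steer other parts of its domain to cover the hole it leaves.

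Section \ref{s:prel} fixes the notation and lists the standard facts we use. Theorem \ref{t:1} is proved in Section \ref{s:proof}, and Theorem \ref{t:2} and Corollary \ref{c:1} in Section \ref{s:metric}. Section \ref{s:open} contains some problems.

\section{Preliminaries}\label{s:prel}

A \emph{Carnot group} is a connected, simply connected Lie group $G$ whose Lie algebra is decomposed as $\fg=V_1\oplus\dots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$. We identify $G$ with $\fg$ by the exponential map and denote the identity element by $o$. A norm on $V_1$ defines the left-invariant Carnot--Carath\'eodory metric $d$. Different norms give bi-Lipschitz equivalent metrics, so until Section \ref{s:metric} we use a Euclidean norm. We regard an orthonormal basis $X_1,\dots,X_n$ of $V_1$ as left-invariant vector fields, and write $\nabla w=\sum_i(X_iw)X_i$.

Balls $B(x,r)$ are closed, and $B(r)=B(o,r)$. The dilation $\delta_t$, $t\ge0$, multiplies $V_i$ by $t^i$ and distances by $t$. The Hausdorff dimension is $Q=\sum i\dim V_i$, and $\lambda$ is a bi-invariant multiple of the Lebesgue measure of $\fg$. The projection $\pi=(\pi_1,\dots,\pi_n)\colon G\to V_1$ is a $1$-Lipschitz homomorphism, and $X_k\pi_i$ is $1$ if $i=k$ and $0$ otherwise. A Lipschitz curve in $G$ is determined by its initial point and its projection. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

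A homomorphism or derivation is \emph{graded} if it preserves the layers $V_i$. A graded endomorphism $T$ is a polynomial function of $T|_{V_1}$, its Lipschitz constant is the operator norm of $T|_{V_1}$, and it is invertible if $T|_{V_1}$ is. The graded automorphisms form a closed subgroup of $GL(\fg)$, whose Lie algebra is the space $\fd$ of graded derivations.

Let $A\subseteq G$ be compact and let $f\colon A\to G$ be Lipschitz. We use Pansu's theorem \cite{P} and the area formula in the form given in \cite{Mag}, where the domain need not be open. At almost every $x\in A$ there is a unique graded endomorphism $Df(x)$ such that
\[
d\bigl(f(xz),\,f(x)\,Df(x)z\bigr)/d(o,z)\to0\qquad\text{as }z\to o,\ xz\in A.
\]
Put $\nabla f=Df|_{V_1}$ and $Jf=|\det Df|$. Almost everywhere on $A$ we have $\nabla f=\nabla u:=(X_ku_i)_{i,k}$ for any Lipschitz extension $u\colon G\to V_1$ of $\pi\circ f$. For measurable $R\ge0$,
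\begin{equation}\label{e:area}
\int_A R\,Jf\,d\lambda=\int_G\sigma_{f,R}\,d\lambda,\qquad\text{where}\quad\sigma_{f,R}(y)=\sum_{f(x)=y}R(x).
\end{equation}
The differential also exists almost everywhere for maps into another Carnot group. In either case, the set where it is not injective has an image of zero $Q$-dimensional measure.

Define $\nu_f(S)=\lambda(f^{-1}(S))$, and let $\rho_f$ be the density of the absolutely continuous part of $\nu_f$. By \eqref{e:area},
\begin{equation}\label{e:rho}
\rho_f(y)=\sum_{f(x)=y}\frac1{Jf(x)}\qquad\text{for almost every }y.
\end{equation}
If $f$ is $1$-Lipschitz, then so is $Df(x)$ for almost every $x$, and thus $Jf\le1$.

Let $w\colon G\to\RR$ be Lipschitz with compact support. Then $\int X_iw\,d\lambda=0$, and integration along a geodesic gives $\|w(\cdot\,z)-w\|_2\le d(o,z)\|\nabla w\|_2$. Fix a smooth function $\chi$ of integral $1$ supported in $B(1)$, and put $\chi_t=t^{-Q}\chi\circ\delta_{1/t}$ and $w_t=w*\chi_t$. Left-invariant derivatives of $w_t$ fall on the kernel, and the differentiated kernels have integral zero. Hence
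\begin{equation}\label{e:moll}
t^{-1}\|w-w_t\|_2+\|X_kw_t\|_2+t\|X_iX_kw_t\|_2\le C\|\nabla w\|_2 .
\end{equation}

Since $\lambda$ is doubling, we may use the Vitali and Whitney coverings, the weak maximal inequality and the Lebesgue differentiation theorem for measures.

\section{The proof for groups}\label{s:proof}

Throughout this section $G$ is non-abelian. Then $V_1$ is not contained in the centre of $\fg$, so we may choose the basis so that
\begin{equation}\label{e:X1}
X_1\text{ is orthogonal to every central element of }V_1.
\end{equation}
This is used only in the next lemma. For $P\in\fd$ let $P_{ik}=\langle PX_k,X_i\rangle$, and let $\tr P$ be the trace of $P$ on the whole of $\fg$.

\begin{lemma}\label{l:alg}
There are constants $c_0$ and $c_{ik}$ such that for all $P\in\fd$,
\[
\tr P=c_0(\tr P-P_{11})+\sum_{i=1}^n\sum_{k=2}^nc_{ik}P_{ik}.
\]
\end{lemma}

\begin{proof}
Otherwise, by linear algebra, some $P\in\fd$ satisfies $PX_2=\dots=PX_n=0$ and $\tr P=P_{11}=1$. Let $Z=PX_1$. Then $\langle Z,X_1\rangle=1$ and $PZ=Z$, so $Z,X_2,\dots,X_n$ is an eigenbasis of $V_1$ with eigenvalues $1,0,\dots,0$. Taking iterated brackets, we see that $[\fg,\fg]$ is spanned by eigenvectors with non-negative eigenvalues. The trace of $P$ on $[\fg,\fg]$ is $\tr P-1=0$, so $P$ vanishes there. Thus $[Z,X_k]=P[Z,X_k]=0$ for $k\ge2$. As $V_1$ generates $\fg$, the vector $Z$ is central, contradicting \eqref{e:X1}.
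\end{proof}

The following three lemmas concern $L$-Lipschitz maps $f\colon A\to G$, where $A\subseteq B(4)$ is compact. The constants $C$ in them depend only on $G$ and $L$. We measure the distance of $f$ from the identity by
\[
\beta(f)=\sup_{x\in A}d(f(x),x)+\|\nabla f-I\|_{L^2(A)}+\lambda(B(4)\setminus A)^{1/2}.
\]
The first lemma uses Brouwer's theorem in the same way as \cite{BEM}.

\begin{lemma}\label{l:cover}
There is an $\eta\in(0,1/4]$, depending only on $G$, such that if $d(f(x),x)\le\eta$ on $A$, then $\lambda(B(2)\setminus f(A))\le C\lambda(B(4)\setminus A)$.
\end{lemma}

\begin{proof}
Choose $\eta$ and a compact convex set $D\subseteq\fg$ with $B(2\eta)\subseteq D\subseteq B(1)$. We may assume that $\lambda(B(4)\setminus A)$ is less than any given constant depending on $G$ and $L$. Then $t(x)=\dist(x,A)$ is as small as we wish on $B(3)$.

We first extend $f$ continuously. Take a locally finite Whitney partition of unity $(w_l)_{l\ge1}$ on $G\setminus A$ and points $a_l\in A$. Thus at most $C$ of the numbers $w_l(x)$ are non-zero, and $d(x,a_l)\le Ct(x)$ for these $l$. For $x\notin A$ define
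\[
b_0=o,\qquad b_l=b_{l-1}\,\delta_{\theta_l}\bigl(b_{l-1}^{-1}f(a_l)\bigr),\qquad\theta_l=\frac{w_l(x)}{w_1(x)+\dots+w_l(x)},
\]
with $0/0=0$, and let $\tilde f(x)$ be the eventual value of $b_l$. At the first $l$ with $w_l(x)>0$ we have $\theta_l=1$ and $b_l=f(a_l)$, whatever $b_{l-1}$ is. From this index on the $\theta_l$ are continuous at $x$, and the earlier $b_l$ are locally bounded, so $\tilde f$ is continuous at $x$. At most $C$ later steps move the point, each by at most $d(b_{l-1},f(a_l))$. Therefore
\begin{equation}\label{e:ext}
d(\tilde f(x),f(a))\le Ct(x)\qquad\text{if $a\in A$ is nearest to $x$.}
\end{equation}
Setting $\tilde f=f$ on $A$, we get a continuous map with $d(\tilde f(x),x)\le2\eta$ on $B(3)$.

For $y\in B(2)$, the map $z\mapsto\tilde f(yz)^{-1}yz$ sends $D$ into itself. At a fixed point we have $\tilde f(yz)=y$. Hence $B(2)\setminus f(A)\subseteq\tilde f(B(3)\setminus A)$. Cover $B(3)\setminus A$ by balls $B(x_l,3t(x_l))$ centred in this set, such that the balls $B(x_l,t(x_l)/2)\subseteq B(4)\setminus A$ are disjoint. By \eqref{e:ext}, the image of the $l$th covering ball has diameter at most $Ct(x_l)$. Summing the measures completes the proof.
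\end{proof}

\begin{lemma}\label{l:inv}
If $\beta(f)\le\beta\le\eta$, then there are a Borel set $Y\subseteq B(1)$ and a compactly supported $C$-Lipschitz map $v\colon G\to V_1$ with the following properties.
\begin{enumerate}
\item $\lambda(B(1)\setminus Y)+\nu_f(B(1)\setminus Y)\le C\beta^2$ and $\|\nabla v\|_2\le C\beta$.
\item Each $y\in Y$ has exactly one preimage $x$. The map $f$ is differentiable at $x$, and $|\nabla f(x)-I|\le1/2$ and $\pi(x)=\pi(y)+v(y)$.
\item With this notation, $I+\nabla v(y)=(\nabla f(x))^{-1}$ for almost every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that there is a $\tau>0$ such that if $h\colon A'\to G$ is $L$-Lipschitz, $o\in A'\subseteq B(1)$, $A'$ is compact, $h(o)=o$ and
\[
\int_{A'}|\nabla h-I|^2\,d\lambda+\lambda(B(1)\setminus A')\le\tau,
\]
then $d(h(z),z)\le1/2$ on $A'$. Otherwise, along a sequence of counterexamples with $\tau\to0$, the graphs converge to the graph of a Lipschitz map $h\colon B(1)\to G$ with $h(o)=o$ and $h\ne\id$. The horizontal components of the counterexamples have uniformly Lipschitz extensions, whose gradients tend to $I$ in $L^2(B(1))$. So $\pi\circ h=\pi$. A geodesic starting at $o$ and its image under $h$ then have the same projection and initial point. This gives $h=\id$, a contradiction.

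Let $q=|\nabla f-I|^21_A+1_{B(4)\setminus A}$. Let $Z$ be the set of points $x\in A\cap B(3)$ where $f$ is differentiable, $|\nabla f(x)-I|\le1/2$, and $\int_{B(x,t)}q\,d\lambda\le\tau t^Q$ for all $t\le1$. By the maximal inequality, $\lambda(B(3)\setminus Z)\le C\beta^2$. After discarding a null set, $Z$ is $\sigma$-compact. We have
\begin{equation}\label{e:lower}
d(f(x),f(x'))\ge d(x,x')/2\qquad(x\in Z,\ x'\in A).
\end{equation}
Indeed, if $0<t=d(x,x')\le1$, apply the claim to $h(z)=\delta_{1/t}(f(x)^{-1}f(x\delta_tz))$. If $t>1$, use $\beta\le1/4$.

Put $Y'=f(Z)\cap B(2)$ and $Y=Y'\cap B(1)$. The preimage of $B(2)\setminus Y'$ lies in $B(3)\setminus Z$. Together with Lemma \ref{l:cover}, this yields
\[
\nu_f(B(2)\setminus Y')+\lambda(B(2)\setminus Y')\le C\beta^2.
\]
By \eqref{e:lower}, the map $v_0=\pi\circ f^{-1}-\pi$ is well defined and $3$-Lipschitz on $Y'$, and $|v_0|\le\beta$. Extend it to a $C$-Lipschitz map on $G$ bounded by $C\beta$. As $f$ is bi-Lipschitz on $Z$, we may differentiate the identity $(\pi+v_0)\circ f=\pi$ almost everywhere on $f^{-1}(Y')$. We get $(I+\nabla v_0(f(x)))\nabla f(x)=I$, so $|\nabla v_0(f(x))|\le2|\nabla f(x)-I|$ there. Hence $\|\nabla v_0\|_{L^2(B(2))}\le C\beta$. To obtain $v$, multiply $v_0$ by a fixed Lipschitz function that is $1$ on $B(1)$ and $0$ outside $B(2)$.
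\end{proof}

The next lemma is the main estimate, and it is false in $\RR^d$. Its proof follows the scheme of compensated compactness \cite{T}: differential constraints exclude oscillations in a certain direction.

\begin{lemma}\label{l:osc}
Let $\beta>0$, let $\beta(f),\beta(g)\le\beta$, and let $\omega\ge\beta^{-2}$ and $\alpha\in\RR$. Let $\psi\colon G\to[0,1]$ be $L$-Lipschitz and supported in $B(1)$. Let $s\colon B(1)\to G$ be a Borel map such that $f(s(y))=y$ whenever $y$ is in the range of $f$. Then
\[
\Bigl|\int\psi\,\cos(\omega\,\pi_1\circ s+\alpha)\,d\nu_g\Bigr|\le C\beta^{3/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\beta\le\eta$. Let $Y^f,v^f$ and $Y^g,v^g$ be given by Lemma \ref{l:inv}. Put
\[
u=\pi_1+v_1^f,\qquad h=\psi\cos(\omega u+\alpha),\qquad F=\omega^{-1}\psi\sin(\omega u+\alpha).
\]
Then $F$ is $C$-Lipschitz, $|F|\le1/\omega$, and
\begin{equation}\label{e:F}
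\|\nabla F-hX_1\|_2\le C\beta,\qquad\|X_kh\|_2\le C\omega\beta\quad(k\ge2).
\end{equation}
Call a function $\varphi$ on $B(1)$ \emph{negligible} if $|\int h\varphi\,d\lambda|\le C\beta^{3/2}$. Every function of $L^1$ norm $O(\beta^2)$ is negligible.

Write $Y=Y^g$ and $v=v^g$. For $y=g(x)\in Y$ define
\[
T(y)=Dg(x)^{-1},\qquad\rho(y)=|\det T(y)|,\qquad W(y)=\rho(y)\,T(y)^{-1}X_1\in V_1,
\]
and put $\rho=0$, $W=0$ outside $Y$. The matrices $T(y)$ lie in a fixed compact set of graded automorphisms. Since $T|_{V_1}=I+\nabla v$, we have $|T-I|\le C|\nabla v|$ almost everywhere on $Y$. In particular, $\|W-X_1\|_{L^2(B(1))}\le C\beta$.

On $Y$ we have $\nu_g=\rho\lambda$, and on $Y^f$ we have $\pi_1\circ s=u$. So the integral in the lemma differs from $\int h\rho\,d\lambda$ by $O(\beta^2)$, and it suffices to prove that $\rho$ is negligible.

\emph{Step 1: $X_kv_i$ is negligible for $k\ge2$.} Let $w=v_i$. By \eqref{e:moll}, \eqref{e:F} and integration by parts,
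\begin{align*}
\Bigl|\int hX_k(w-w_t)\,d\lambda\Bigr|&\le\|X_kh\|_2\|w-w_t\|_2\le C\omega t\beta^2,\\
\Bigl|\int hX_kw_t\,d\lambda\Bigr|&\le\Bigl|\int F\,X_1X_kw_t\,d\lambda\Bigr|+C\beta^2\le\frac{C\beta}{\omega t}+C\beta^2.
\end{align*}
Now choose $t$ with $\omega t=\beta^{-1/2}$.

\emph{Step 2: $W_1-1$ is negligible.} The function $F\circ g$ is bounded by $1$ and vanishes outside $B(2)$. Hence it has a $C$-Lipschitz extension $H\colon G\to\RR$ vanishing outside $B(3)$, and $\int X_1H\,d\lambda=0$. Outside $g^{-1}(Y)$, the function $H$ vanishes except on a set of measure $O(\beta^2)$, and so does $X_1H$. Almost everywhere on $g^{-1}(Y)$ the chain rule gives $X_1H=\langle(\nabla F)\circ g,(\nabla g)X_1\rangle$. By the area formula, $\int\langle\nabla F,W\rangle\,d\lambda=O(\beta^2)$. Subtracting $\int X_1F\,d\lambda=0$ and using \eqref{e:F}, we get
\[
\int h(W_1-1)\,d\lambda=\int\langle\nabla F,W-X_1\rangle\,d\lambda+O(\beta^2)=O(\beta^2).
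\]

\emph{Step 3: $\rho-1$ and $X_1v_1$ are negligible.} Let $P(y)$ be the image of $T(y)-I$ under a fixed linear projection onto $\fd$. The graded automorphisms form a submanifold with tangent space $\fd$ at $I$, so $T=I+P+O(|\nabla v|^2)$. Thus, almost everywhere on $Y$ and up to errors $O(|\nabla v|^2)$,
\[
\rho-1=\tr P,\qquad W_1-1=\tr P-P_{11},\qquad X_kv_i=P_{ik}.
\]
By Lemma \ref{l:alg}, the identities
\[
\rho-1=c_0(W_1-1)+\sum_i\sum_{k\ge2}c_{ik}X_kv_i,\qquad X_1v_1=(\rho-1)-(W_1-1)
\]
hold up to errors of norm $O(\beta^2)$ in $L^1(B(1))$. Steps 1 and 2 now give the assertion.

The three steps also apply with $f$ in place of $g$, so $X_1v_1^f$ is negligible. Finally,
\[
0=\int X_1F\,d\lambda=\int h\,(1+X_1v_1^f)\,d\lambda+O(1/\omega)
\]
shows that the constant $1$ is negligible. Hence so is $\rho$.
\end{proof}

We turn to the global argument. Fix a non-empty bounded open set $U\subseteq G$. For a compact set $E\subseteq G$ and $m\ge1$, let $\cF(E,m)$ be the set of all $1$-Lipschitz maps $f\colon A\to G$ such that $A\subseteq E$ is compact and
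\[
\nu_f\ge m\lambda\quad\text{on }U.
\]
Equivalently, $\rho_f\ge m$ almost everywhere on $U$. A $1$-Lipschitz map of a compact subset of $E$ whose range contains $U$ belongs to $\cF(E,1)$. We shall make $\cF(E,1)$ empty by deleting a small part of $E$.

We write $f_j\to f$ if the graphs converge in the Hausdorff metric. If $A_j$ and $A$ are the domains, then $\lambda(A_j\setminus A)\to0$ and $\sup_{A\cap A_j}d(f_j,f)\to0$. Hence, for every continuous $\psi$ and Borel set $S$,
\begin{equation}\label{e:conv}
\int_{A_j\cap S}\psi\circ f_j\,d\lambda-\int_{A\cap A_j\cap S}\psi\circ f\,d\lambda\to0.
\end{equation}
In particular $\limsup\int\psi\,d\nu_{f_j}\le\int\psi\,d\nu_f$ if $\psi\ge0$, and it follows that $\cF(E,m)$ is compact.

Let $c\in(0,1]$ be a constant, to be chosen in the next lemma. For $f\in\cF(E,m)$ with domain $A$ and a continuous $R\colon E\to[0,\infty)$, define
\begin{align*}
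\Phi(f,R)&=\int_U\sigma_{f,R}\,(m+c-\rho_f)_+\,d\lambda,\\
\cE(f)&=\int_A|\nabla f|^2\,d\lambda+(n+1)\lambda(E\setminus A).
\end{align*}
As $\rho_f\ge m$, $Jf\le1$ and $|\nabla f|^2\le n$, we have
\begin{equation}\label{e:bounds}
0\le\Phi(f,R)\le\int_AR\,d\lambda,\qquad0\le\cE(f)\le(n+1)\lambda(E).
\end{equation}
The next lemma says that adding a fast wave to $R$ can hardly decrease $\Phi$, except at the expense of the bounded quantity $\cE$.

\begin{lemma}\label{l:lsc}
For every $m_0\ge1$ there are $c\in(0,1]$ and $C_0$, depending only on $G$ and $m_0$, with the following property. Let $1\le m\le m_0$ and $0<\eps\le1$. Let $R,a\colon E\to\RR$ be continuous with $|a|\le\min(R,\eps)$, and put $R_j=R+a\cos(\omega_j\pi_1)$, where $\omega_j\to\infty$. If $f_j\to f$ in $\cF(E,m)$, then
\[
\liminf_{j\to\infty}\bigl(\Phi(f_j,R_j)+C_0\sqrt\eps\,\cE(f_j)\bigr)\ge\Phi(f,R)+C_0\sqrt\eps\,\cE(f)-C_0\eps^{5/2}\lambda(E).
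\]
\end{lemma}

\begin{proof}
All constants below depend only on $G$ and $m_0$, and not on $c\in(0,1]$.

\emph{Step 1: reduction to a pointwise inequality.} Pass to a subsequence along which the lower limit is a limit, $1_{A\setminus A_j}$ converges weakly in $L^2$ to some $\theta$, and the measures
\[
\mu_j=|\nabla f_j-\nabla f|^2\lambda|_{A\cap A_j}+\lambda|_{A\setminus A_j},\qquad\kappa_j=\sigma_{f_j,R_j}(m+c-\rho_{f_j})_+\,\lambda|_U
\]
converge weakly to $\mu$ and $\kappa$. Let $\mu'$ and $\kappa'$ be the densities of the absolutely continuous parts. Then $0\le\theta\le\mu'$ almost everywhere, and $\Phi(f_j,R_j)\to\kappa(G)$.

Extend $\pi\circ f_j$ to $u_j\colon G\to V_1$ with $1$-Lipschitz coordinates. We may assume that $u_j$ converges locally uniformly, necessarily to an extension of $\pi\circ f$. Then $\nabla u_j\to\nabla f$ weakly in $L^2(A)$, so
\[
\int_A|\nabla u_j|^2\,d\lambda=\int_A|\nabla f|^2\,d\lambda+\int_A|\nabla u_j-\nabla f|^2\,d\lambda+o(1).
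\]
Since $|\nabla u_j|^2\le n$ and $\lambda(A_j\setminus A)\to0$, this gives $\liminf\cE(f_j)\ge\cE(f)+\mu(E)$. We shall prove that for almost every $y\in U$ with $\rho_f(y)<m+c$,
\begin{equation}\label{e:point}
\kappa'(y)\ge\sigma_{f,R}(y)\bigl(m+c-\rho_f(y)\bigr)-C_0\sum_{f(x)=y}\bigl(\eps^{5/2}+\sqrt\eps\,\mu'(x)\bigr).
\end{equation}
The lemma follows by integrating this with the help of \eqref{e:area} and $Jf\le1$.

\emph{Step 2: rescaling.} Lipschitz images of null sets are null, so we may assume the following. The point $y$ is a Lebesgue point of the measures $\nu_f$ and $\kappa$, it satisfies \eqref{e:rho}, and $\rho_f(y)\ge m$. Each preimage of $y$ is a density point of $A$, a point of differentiability of $f$, and a Lebesgue point of $\nabla f$, $\theta$ and $\mu$ at which $\theta\le\mu'$.

By \eqref{e:rho}, the preimages are $x_1,\dots,x_p$ with $1\le p\le m_0+1$, and $T_i=Df(x_i)$ is a $1$-Lipschitz graded automorphism with $|\det T_i|\ge1/(m_0+1)$. Such automorphisms form a compact set, so each $T_i^{-1}$ is $L$-Lipschitz for some $L=L(G,m_0)\ge1$. For small $r>0$ put
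\begin{gather*}
\psi_r=\bigl(1-Ld(y,\cdot)/r\bigr)_+,\qquad V=\int\psi_r\,d\lambda,\\
\Lambda_i(z)=y\,\delta_rT_iz,\qquad\Xi_{ik}(z)=x_k\,\delta_rT_k^{-1}T_iz,\qquad D_{ik}=\Xi_{ik}(B(4)).
\end{gather*}
Here $V$ is a constant multiple of $r^Q$. The function $\psi_r\circ\Lambda_i$ is $L$-Lipschitz and supported in $B(1)$. Also $D_{ii}=B(x_i,4r)$, and for fixed $i$ the sets $D_{ik}\subseteq B(x_k,4Lr)$ are disjoint. From now on we let first $j\to\infty$ and then $r\to0$, and the symbol $o(\cdot)$ refers to this order.

Let $f_j^{ik}=\Lambda_i^{-1}\circ f_j\circ\Xi_{ik}$, defined on $B(4)\cap\Xi_{ik}^{-1}(A_j)$. This map is $L^2$-Lipschitz. By the convergence of the graphs and the differentiability of $f$ at $x_k$, it moves points by $o(1)$. The other properties of $x_k$ show that its domain omits a part of $B(4)$ of measure at most $C\theta(x_k)+o(1)$, and that
\[
\beta(f_j^{ik})^2\le C_1\mu'(x_k)+o(1)
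\]
for a constant $C_1\ge1$. Define
\[
\beta^2=\eps^2+C_1\sum_k\mu'(x_k),\qquad\vartheta=\sum_k\theta(x_k)\le\beta^2.
\]
If $r$ is small and then $j$ is large, we have $\beta(f_j^{ik})\le\beta$ and $\omega_jr\ge\beta^{-2}$.

\emph{Step 3: the mass and the uncovered points.} Differentiability at $x_k$ gives
\[
\int_{A\cap D_{ik}}\psi_r\circ f\,d\lambda=\frac V{Jf(x_k)}+o(V).
\]
The sum of these over $k$ is $\rho_f(y)V+o(V)=\int\psi_r\,d\nu_f+o(V)$. Hence, by \eqref{e:conv},
\begin{equation}\label{e:rest}
\int_{A_j\setminus\bigcup_kD_{ik}}\psi_r\circ f_j\,d\lambda=o(V).
\end{equation}
By \eqref{e:conv} again, $\int\psi_r\,d\nu_{f_j}\to\int_A(1-\theta)\,\psi_r\circ f\,d\lambda$. As $Jf\le1$, we obtain
\begin{equation}\label{e:mass}
\int\psi_r\,d\nu_{f_j}\le(\rho_f(y)-\vartheta)V+o(V).
\end{equation}
Let $N_j$ be the set of points of $B(y,r/L)$ that, for some $i$, have no $f_j$-preimage in $D_{ii}$. Lemma \ref{l:cover}, applied to the maps $f_j^{ii}$, gives
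\begin{equation}\label{e:N}
\lambda(N_j)\le C_2\vartheta V+o(V).
\end{equation}
We choose $c=\min(1,1/C_2)$.

\emph{Step 4: the oscillating terms.} Let $s_j^i\colon G\to D_{ii}$ be a Borel map that selects an $f_j$-preimage whenever there is one in $D_{ii}$. Put $\varphi_j^i=\cos(\omega_j\pi_1\circ s_j^i)$. Since $\pi_1(\Xi_{ii}(z))=\pi_1(x_i)+r\pi_1(z)$, we may apply Lemma \ref{l:osc} with
\[
s=\Xi_{ii}^{-1}\circ s_j^i\circ\Lambda_i,\qquad\psi=\psi_r\circ\Lambda_i,\qquad\omega=\omega_jr,\qquad\alpha=\omega_j\pi_1(x_i)
\]
to the pair $(f_j^{ii},\id)$ and to the pairs $(f_j^{ii},f_j^{ik})$. Changing variables, summing over $k$ and using \eqref{e:rest}, we get
\begin{equation}\label{e:osc}
\Bigl|\int\psi_r\varphi_j^i\,d\lambda\Bigr|+\Bigl|\int\psi_r\varphi_j^i\,d\nu_{f_j}\Bigr|\le C\beta^{3/2}V+o(V).
\end{equation}

\emph{Step 5: conclusion.} Let
\[
S_j=\sum_{i=1}^p\bigl(R(x_i)+a(x_i)\varphi_j^i\bigr)=\sigma_{f,R}(y)+\sum_{i=1}^pa(x_i)\varphi_j^i\ \ge0.
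\]
On $B(y,r/L)\setminus N_j$ the maps $s_j^i$ select $p$ distinct preimages. So, by the continuity of $R$ and $a$, we have $\sigma_{f_j,R_j}\ge S_j-o(1)$ there. Consequently, almost everywhere on $B(y,r/L)$,
\[
\sigma_{f_j,R_j}(m+c-\rho_{f_j})_+\ge S_j\,(m+c-\rho_{f_j}-c1_{N_j})-o(1).
\]
This is also valid on $N_j$, where $\rho_{f_j}\ge m$ makes the product on the right non-positive. Thus
\[
\int\psi_r\,d\kappa_j\ge(m+c)\int\psi_rS_j\,d\lambda-\int\psi_rS_j\,d\nu_{f_j}-c\int_{N_j}\psi_rS_j\,d\lambda-o(V).
\]
By \eqref{e:mass}, \eqref{e:N} and $cC_2\le1$, the constant term of $S_j$ contributes at least
\[
\sigma_{f,R}(y)\bigl(m+c-\rho_f(y)\bigr)V-o(V).
\]
By \eqref{e:N} and \eqref{e:osc}, the other terms contribute at least $-C\eps(\beta^{3/2}+\vartheta)V-o(V)$. As $\eps\le\min(\beta,1)$ and $\vartheta\le\beta^2$, we have $\eps(\beta^{3/2}+\vartheta)\le2\sqrt\eps\,\beta^2$. Dividing by $V$ and passing to the limit gives \eqref{e:point}.
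\end{proof}

A martingale with steps of size $\eps$ needs about $\eps^{-2}$ steps to settle down, while the error per step above is only of order $\eps^{5/2}$. This gives the last lemma.

\begin{lemma}\label{l:step}
Let $1\le m\le m_0$, let $c$ be as in Lemma \ref{l:lsc}, and suppose that $\cF(E,m+c)=\emptyset$. Then for every $\gamma>0$ there is a compact set $E'\subseteq E$ with $\lambda(E\setminus E')<\gamma$ and $\cF(E',m)=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $\cF=\cF(E,m)$ is non-empty. For each $f\in\cF$ we have $m\le\rho_f<m+c$ on a subset of $U$ of positive measure, so $\Phi(f,1)>0$. Taking $a=0$ and letting $\eps\to0$ in Lemma \ref{l:lsc}, we see that $\Phi(\cdot,1)$ is lower semicontinuous. By compactness, $\alpha=\inf_\cF\Phi(\cdot,1)>0$. Fix $b\in(0,1)$ with $4b\lambda(E)<\gamma$.

Let $N$ be a large integer and let $\eps=N^{-4/9}$. Then $N\eps^2\to\infty$ and $N\eps^{5/2}\to0$ as $N\to\infty$. Define
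\[
\mathcal I(R)=\inf_{f\in\cF}\bigl(\Phi(f,R)+C_0\sqrt\eps\,\cE(f)\bigr).
\]
We construct continuous functions $R_0,\dots,R_N\colon E\to[0,1]$ by
\[
R_0=b,\qquad a_k=\eps R_k(1-R_k),\qquad R_{k+1}=R_k+a_k\cos(\omega_k\pi_1).
\]
At each step we take $\omega_k$ so large that
\begin{align}
\mathcal I(R_{k+1})&\ge\mathcal I(R_k)-(C_0\lambda(E)+1)\eps^{5/2},\label{e:i1}\\
\int_ER_{k+1}\,d\lambda&\le\int_ER_k\,d\lambda+N^{-2},\label{e:i2}\\
\int_ER_{k+1}^2\,d\lambda&\ge\int_ER_k^2\,d\lambda+\frac12\int_Ea_k^2\,d\lambda-N^{-2}.\label{e:i3}
\end{align}
Inequality \eqref{e:i1} holds for all large $\omega_k$ by Lemma \ref{l:lsc} and the compactness of $\cF$. The other two hold for all large $\omega_k$ by the Riemann--Lebesgue lemma.

Summing \eqref{e:i3}, we find a $k<N$ such that $R=R_k$ satisfies
\[
\int_ER^2(1-R)^2\,d\lambda\le\frac{2(\lambda(E)+1)}{N\eps^2}=o(1)\qquad(N\to\infty).
\]
Let $E'=\{x\in E:R(x)\le1/2\}$. By \eqref{e:i2}, we have $\lambda(E\setminus E')\le2b\lambda(E)+2/N<\gamma$ for large $N$. By the Cauchy--Schwarz inequality,
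\[
\int_{E'}R\,d\lambda\le2\int_ER(1-R)\,d\lambda=o(1).
\]
If $\cF(E',m)\subseteq\cF$ is non-empty, then \eqref{e:i1} and \eqref{e:bounds} give
\[
b\alpha-(C_0\lambda(E)+1)N\eps^{5/2}\le\mathcal I(R)\le\int_{E'}R\,d\lambda+C_0\sqrt\eps\,(n+1)\lambda(E).
\]
This is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
We may assume that $E$ is compact. For $l\ge1$ let $U$ be the open ball of radius $1/l$ around $o$. Choose $m_0\ge1$ with $m_0\lambda(U)>\lambda(E)$, take $c$ from Lemma \ref{l:lsc}, and let $k\ge0$ be the least integer with $1+kc\ge m_0$. Then $\cF(E,1+kc)=\emptyset$. Applying Lemma \ref{l:step} $k$ times, we obtain a compact set $K_l\subseteq E$ with $\lambda(E\setminus K_l)<2^{-l}\gamma$ and $\cF(K_l,1)=\emptyset$. Let $K=\bigcup_{\emptyset}\emptyset\cup\bigcap_{l\ge1}K_l$; that is, $K$ is the intersection of the sets $K_l$.

Let $A\subseteq K$ and let $f\colon A\to G$ be Lipschitz. Extending $f$ to the closure, we may assume that $A$ is compact. Suppose that $f(A)$ contains a ball. After a translation and a dilation, $f$ is $1$-Lipschitz and $f(A)\supseteq B(1/l)$ for some $l$. This contradicts the choice of $K_l$.

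Finally, suppose that $f$ maps $A$ into a Carnot group $H$ of Hausdorff dimension $Q$, and that $f(A)$ contains a ball. Then $f(A)$ has positive measure, so $Df(x)$ is injective for some $x$. Comparing the sums $\sum i\dim V_i$ for $G$ and $H$ shows that $Df(x)$ is an isomorphism. Composing $f$ with its inverse returns us to the previous case.
\end{proof}

\begin{remark}
The Lipschitz condition cannot be relaxed to a H\"older condition. R.~Balka and T.~Keleti \cite{BK} proved that if the Hausdorff dimension of one compact metric space exceeds the upper box dimension of another, then the second is a Lipschitz image of a subset of the first. Apply this to $(K,d^\alpha)$, where $\lambda(K)>0$ and $0<\alpha<1$. It follows that a subset of $K$ can be mapped onto a ball of $G$ by an $\alpha$-H\"older map.
\end{remark}

\section{The proof for metric spaces}\label{s:metric}

\begin{proof}[Proof of Theorem \ref{t:2}]
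We may assume that $E$ is compact. Fix an open ball $U\subseteq X$ and $L\ge1$. It suffices to find a compact set $K\subseteq E$ with $\lambda(E\setminus K)<\gamma$ such that no $L$-Lipschitz image of a compact subset of $K$ contains $U$. The theorem then follows by taking a countable intersection.

Each $G_x$ is Ahlfors $Q$-regular, so it has Hausdorff dimension $Q$. The map $x\mapsto G_x$ is an almost everywhere limit of continuous maps into the pointed Gromov--Hausdorff space. By Lusin's theorem it is defined and continuous on a compact set $Y\subseteq U$ of positive measure.

For $l\ge1$ let $\cC_l$ be the class of compact metric spaces having a subset that can be mapped by an $l$-Lipschitz map onto the unit ball of $G_y$ for some $y\in Y$. By the Arzel\`a--Ascoli theorem, $\cC_l$ is closed under Gromov--Hausdorff limits. Call a compact space \emph{$(l,\tau)$-thin} if each of its non-empty compact subsets has Gromov--Hausdorff distance at least $\tau$ from $\cC_l$.

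Let $\cB_j$ be the family of balls of radius $1/j$ centred at the points of a maximal $1/j$-separated subset of $E$. Then $\#\cB_j\le Mj^Q$ for a constant $M$. Put $\gamma_l=2^{-l-2}\gamma$. Call $D\in\cB_j$ \emph{$(l,\tau)$-good} if there is a compact set $Z\subseteq D$ such that $\lambda(D\setminus Z)\le\gamma_lj^{-Q}/M$ and $(Z,jd)$ is $(l,\tau)$-thin.

We claim that for every $l$ and almost every $x\in E$ there is a $\tau>0$ such that, for all large $j$, every $D\in\cB_j$ containing $x$ is $(l,\tau)$-good. Let $\gamma'>0$. By Theorem \ref{t:1}, the ball $B(3)$ of $G_x$ contains a compact set $K_x$ with $\lambda(B(3)\setminus K_x)<\gamma'$, no compact subset of which lies in $\cC_l$. The non-empty compact subsets of $K_x$ form a compact family, so $K_x$ is $(l,3\tau)$-thin for some $\tau\in(0,1)$.

For large $j$ there is a map $\phi$ from $(B(x,2/j),jd)$ to the ball $B(2)$ of $G_x$ that changes distances by at most $\tau/10$. Let $Z$ be the closure of
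\[
\{z\in D:\dist(\phi(z),K_x)\le\tau\}.
\]
Every non-empty compact subset of $(Z,jd)$ is within Gromov--Hausdorff distance $2\tau$ of a compact subset of $K_x$. Hence $(Z,jd)$ is $(l,\tau)$-thin. Now take a maximal $\tau/j$-separated subset of $D\setminus Z$. The balls of radius $\tau/3$ around the images of its points are disjoint and lie in $B(3)\setminus K_x$. So it has at most $C\gamma'\tau^{-Q}$ points, and $\lambda(D\setminus Z)\le C\gamma'j^{-Q}$, where $C$ is independent of $\gamma'$, $\tau$ and $j$. Choosing $\gamma'$ small proves the claim.

Goodness is preserved when $\tau$ decreases. So the claim and Fatou's lemma provide $\tau_l>0$ and $j_l\ge l$ such that, for $j\ge j_l$, the balls of $\cB_j$ that are not $(l,\tau_l)$-good cover a part of $E$ of measure less than $\gamma_l$. Given $j$, for every $l$ with $j_l\le j$ delete from $E$ these balls, and also the sets $D\setminus Z$ of the good balls. The deleted measure is at most $2\sum\gamma_l=\gamma/2$. Let $K_j$ be a compact subset of the remainder with $\lambda(E\setminus K_j)<\gamma$. Then
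\begin{equation}\label{e:thin}
(K_j\cap D,\,jd)\text{ is $(l,\tau_l)$-thin whenever $D\in\cB_j$ and $j\ge j_l$.}
\end{equation}

We show that some $K_j$ can serve as $K$. Otherwise, for each $j$ there is an $L$-Lipschitz map $f_j$ of a compact subset of $K_j$ whose range contains $U$. For $y\in Y$ let $n_j(y)$ be the number of balls $D\in\cB_j$ that meet $f_j^{-1}(B(y,1/j))$. The points $y$ at which a given $D$ is counted form a set of diameter at most $(2L+2)/j$. Thus $\int_Yn_j\,d\lambda$ is bounded. By Fatou's lemma, there is a $y\in Y$ such that $n_j(y)$ has a constant value $p$ along a subsequence.

Multiply all distances by $j$. Along a further subsequence, the $p$ non-empty sets $D\cap f_j^{-1}(B(y,1/j))$ converge to compact spaces $Z_1,\dots,Z_p$, and the restrictions of $f_j$ converge to $L$-Lipschitz maps $Z_i\to G_y$. Their ranges are compact and cover the unit ball of $G_y$, so one of them contains a ball. Therefore $Z_i\in\cC_l$ for some $i$ and $l$, which contradicts \eqref{e:thin}.
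\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
Part (1) follows from Theorems \ref{t:G} and \ref{t:1}.

If the distribution of an equiregular sub-Riemannian manifold is not the whole tangent bundle, then every $G_x$ is non-abelian, and Theorem \ref{t:2} applies. In a Riemannian $d$-manifold, a set of positive measure has a subset of positive measure in a bi-Lipschitz chart. Extend the chart to a Lipschitz map of the manifold into $\RR^d$. Compose it with a map from Theorem \ref{t:G}, then with the retraction onto a ball contained in the image of the set, and then with a bi-Lipschitz embedding of this ball into the manifold. This proves (2).

In (3), the tangents are almost everywhere Carnot groups by \cite{LD1}. The set of points where $G_x$ is abelian is measurable, since the normed spaces of a given dimension form a compact family. By Theorem \ref{t:2} its complement is null. Thus $Q$ is an integer, and almost every tangent is a $Q$-dimensional normed space. D.~Bate \cite{Ba} proved that a subset of a complete metric space with finite $Q$-dimensional measure is rectifiable if, at almost every point, it has positive lower density and its tangents are uniformly bi-Lipschitz equivalent to $\RR^Q$. Applying this to balls completes the proof.
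\end{proof}

\section{Open Questions}\label{s:open}

The main remaining problem is whether the uniqueness of tangents is needed in Corollary \ref{c:1}.

\begin{question}
Let $X$ be a complete Ahlfors regular space that supports a Poincar\'e inequality and has Laczkovich's property. Must $X$ be rectifiable?
\end{question}

The frequencies in Lemma \ref{l:step} are chosen by compactness, so our sets are not explicit.

\begin{question}
Is there a geometric description of the compact subsets of the Heisenberg group that have a Lipschitz image with non-empty interior in the group?
\end{question}

\end{document}
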